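\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}
\title{Correlation distributions of binary Niho exponents\\ via Galois groups and Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q=2^m$ and $d=s(q-1)+1$. For $4s\equiv5\pmod{q+1}$, Xia, Li, Zeng and Helleseth recently found the correlation distribution of the decimation $d$ when $m$ is even. We go beyond this in two ways. First, we give the exact distribution for every $m$. For odd $m$ it counts the three cyclically distinct decimated sequences together, and it determines the weights of the associated cyclic code. Second, we treat every fixed rational $s>1$ outside the known four-valued family. We compute the Galois group of the key polynomial and obtain all frequencies up to $O(q^{3/2})$. For every integer $s\ge3$ we find the exact set of correlation values when $m$ is large, and we extend Niho's last conjecture from $s=4$ to all multiples of $4$. The decimation $5q-3$ is shown to be exactly eight-valued for large $m$.
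\end{abstract}

\section{Introduction}

Let $q=2^m$, write $\bar a=a^q$ for $a\in\F_{q^2}$, and let $U=\{u\in\F_{q^2}:u\bar u=1\}$. Integers of the form $d=s(q-1)+1$ are called Niho exponents, after the thesis \cite{Niho}. Put
\[
S(c,a)=\sum_{x\in\F_{q^2}}(-1)^{\Tr_{2m}(cx^d+ax)},\qquad W_d(a)=S(1,a).
\]
Let $\xi$ be a primitive element of $\F_{q^2}$ and $g=\gcd(d,q^2-1)$. Decimating the m-sequence $\Tr_{2m}(\xi^t)$ by $d$ produces the $g$ sequences $\Tr_{2m}(\xi^{dt+l})$, $0\le l<g$. The correlation of the $l$-th one with the m-sequence at shift $\tau$ is $S(\xi^{l-d\tau},1)-1$. For $0\le l<g$ and $0\le\tau<(q^2-1)/g$, the element $\xi^{l-d\tau}$ runs once through $\F_{q^2}^*$. So the correlation distribution of this family is given by the values $S(c,1)$, $c\ne0$. When $g=1$ these are the values $W_d(a)$, $a\neq0$, in another order.

The distribution has been found for only a few $s$. Niho settled $s=2$, and Helleseth \cite{Hel} settled a five-valued case equivalent to $s=3/2$. Dobbertin, Felke, Helleseth and Rosendahl \cite{DFHR} treated the four-valued family $s\equiv2^r/(2^r\pm1)$. Their work on $s=3$ was completed in \cite{Xia16}. For $s=4$ and even $m$, Niho's last conjecture predicted at most five values. It was proved by Helleseth, Katz and Li \cite{HKL}, and Xiong and Yan \cite{XY} then found the frequencies for all $m$. Wang and Zhang \cite{WZ} classified the locally-APN Niho exponents, which by \cite{CLX} are those with Walsh values in $\{-q,0,q,2q\}$. A different exponent with $g>1$ is studied in \cite{CLXZ}. The work closest to ours is that of Xia, Li, Zeng and Helleseth \cite{XLZH}. They determined the seven-valued distribution for $s\equiv5/4$ and even $m$, and they proposed $d=5q-3$ as a next case.

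Our first theorem removes the hypothesis that $m$ is even. For $s\equiv5/4$ we have $g=\gcd(3,q+1)$, so $g=3$ for odd $m$. Let $K_m(c)=\sum_{x\in\F_{2^m}^*}(-1)^{\Tr_m(x+c/x)}$ and $\omega\in\F_4\setminus\F_2$, and put
\[
\nu=(-1)^m,\qquad \sigma=\cos\frac{m\pi}2,\qquad \kappa=K_m(1),\qquad
\lambda=\begin{cases}K_m(\omega)^2,&m\text{ even},\\-K_{2m}(\omega),&m\text{ odd}.\end{cases}
\]

\begin{theorem}\label{thm:exact}
Let $m\ge1$ and $4s\equiv5\pmod{q+1}$. As $c$ runs through $\F_{q^2}^*$, the sum $S(c,1)$ equals $(k-1)q$ exactly $N_k$ times for $0\le k\le6$, and takes no other value, where
\begin{align*}
144N_0&=53q^2+(52\sigma-100-35\nu)q-(7+\nu)\kappa^2-9\kappa+9\lambda-43+33\nu,\\
120N_1&=44q^2+(59+72\nu-88\sigma)q+20\kappa^2+15\kappa-24\lambda-71-30\nu,\\
16N_2&=3q^2+(4\sigma+2-7\nu)q+(\nu-3)\kappa^2+\kappa+3\lambda+1-\nu,\\
36N_3&=2q^2+(4\sigma+5+4\nu)q+(2-4\nu)\kappa^2-9\kappa-7,\\
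48N_4&=q^2+(4\sigma-8-3\nu)q+(1+3\nu)\kappa^2+3\kappa-3\lambda+5-3\nu,\\
8N_5&=q+\kappa-1+2\nu,\\
720N_6&=q^2+(23\nu-14-52\sigma)q-5(1+\nu)\kappa^2-45\kappa+9\lambda+31-75\nu.
\end{align*}
\end{theorem}

For even $m$ this is \cite[Theorem 1.1]{XLZH}. The leading coefficient of $N_k$ is the proportion of elements of $S_6$ with $k$ fixed points. Our second theorem explains this and extends it to all $s$.

A \emph{type} is a pair of coprime integers $i>j\ge1$, and we put $n=i+j$. We call $m$ \emph{admissible} if $\gcd(i-j,q+1)=1$. The exponent of type $(i,j)$ is then given by $(i-j)s\equiv i\pmod{q+1}$. Every rational $s>1$ has a type: $s=5/4$ has type $(5,1)$, and an integer $s$ has type $(s,s-1)$. The types $(2^r,1)$ give the family $s\equiv2^r/(2^r-1)$ of \cite{DFHR}.

When $n$ is odd, let $e$ be the even member of $\{i,j\}$ and $o$ the odd one. Define $\eta$ to be the Jacobi symbol $\left(\frac{-q}{n}\right)$ if $n$ is odd and $4\mid e$, and $\eta=0$ in all other cases.

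\begin{theorem}\label{thm:general}
Fix a type $(i,j)$ not of the form $(2^r,1)$. For admissible $m$ and $0\le k\le n$, the number of $a\in\F_{q^2}^*$ with $W_d(a)=(k-1)q$ is $p_kq^2+O_n(q^{3/2})$, where
\[
p_k=\frac1{k!}\sum_{l=0}^{n-k}\frac{(-1)^l}{l!}+\eta\,\frac{(-1)^{n-k-1}(n-k-1)}{k!\,(n-k)!}.
\]
For every admissible $m$, the following $k$ do not occur.
\begin{enumerate}
\item If $n$ is odd and $\eta=0$: the value $n-1$, unless $e=2$ and $o\mid q+1$.
\item If $\eta=1$: the values $n-1$ and $n-2$.
\item If $\eta=-1$: the values $n$ and $n-1$, and also $n-3$ unless $e=4$ and $o\mid q+1$.
\item If $8\mid n$: the value $n-1$.
\end{enumerate}
For all sufficiently large admissible $m$, every other $k\in\{0,\dots,n\}$ occurs, with the possible exception of $k=n-1$ when $n$ is even and $8\nmid n$.
\end{theorem}

For type $(4,3)$, part (iii) is the theorem of \cite{HKL}. To our knowledge neither the value sets nor the limiting frequencies were known for general $s$. Consequences for integer $s$, for $d=5q-3$ and for five-valued families are given in Section~\ref{sec:consequences}.

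Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:galois} computes the Galois group of the key polynomial and proves Theorem~\ref{thm:general}. Section~\ref{sec:reduce} reduces Theorem~\ref{thm:exact} to eight character sums, which are evaluated in Section~\ref{sec:sums}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Write $\chi(x)=(-1)^{\Tr_m(x)}$, so that $\chi(x^2)=\chi(x)$ and $\chi(1)=\nu$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise. Let $H=\{w\in\F_q^*:\chi(1/w)=-1\}$. The map $u\mapsto u+u^{-1}$ is two-to-one from $U\setminus\{1\}$ onto $H$. The Dickson polynomials $D_k\in\F_2[w]$ are defined by $D_k(x+x^{-1})=x^k+x^{-k}$.

\subsection{Kloosterman sums}

Let $K(a,b)=\sum_{x\in\F_q^*}\chi(ax+b/x)$ and $K(c)=K(1,c)$. We use the following standard facts without comment:
\begin{gather*}
K(a,b)=K(ab)+q[a=b=0],\qquad K(0)=-1,\qquad K(c^2)=K(c),\\
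\sum_{c\in\F_q}K(c)=0,\qquad\sum_{c\in\F_q}\chi(c)K(c)=\nu q .
\end{gather*}
By Carlitz \cite{Car}, $\kappa=-\bigl(\frac{-1+\sqrt{-7}}2\bigr)^m-\bigl(\frac{-1-\sqrt{-7}}2\bigr)^m$, and for odd $m$ we have $\lambda=\bigl(\frac{1+\sqrt{-15}}2\bigr)^m+\bigl(\frac{1-\sqrt{-15}}2\bigr)^m$.

The next lemma is proved in the Appendix. For even $m$ its identities are in \cite{XLZH,XY}, and the sum $\sum\chi(x+x^{-1})K(x)$ is evaluated for all $m$ in \cite{XY}.

\begin{lemma}\label{lem:kl}
Let $m\ge1$ and $J=\kappa^2+2\sigma q$. With all sums taken over $x\in\F_q^*$,
\begin{enumerate}
\item $\sum\chi(x^{-1})K(1+x)=\sum K(1+x+x^{-1})=\sum\chi(x+x^{-1})K(x)=\lambda$;
\item $\sum(1+\chi(x))K\bigl((1+x)^3/x^2\bigr)=2\lambda-q$;
\item $\sum\chi(x)K(x+x^{-2})=J$ and $\sum K\bigl((1+x)^2(x^2+x^{-1})\bigr)=J-q$.
\end{enumerate}
\end{lemma}

\subsection{Key polynomials}

For a type $(i,j)$, let $N(c,a)$ be the number of distinct roots in $U$ of
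\[
F_{c,a}(x)=cx^n+ax^i+\bar ax^j+\bar c .
\]

\begin{lemma}[Niho \cite{Niho}]\label{lem:niho}
For admissible $m$ we have $S(\bar c,a)=q(N(c,a)-1)$.
\end{lemma}
\begin{proof}
Write a nonzero element of $\F_{q^2}$ as $yu$ with $y\in\F_q^*$ and $u\in U$, and sum over $y$. This gives $q(N-1)$, where $N$ counts the $u\in U$ with $\bar cu^{1-2s}+au\in\F_q$. The substitution $u=x^{(i-j)/2}$ permutes $U$ and turns this condition into $F_{c,a}(x)=0$.
\end{proof}

As in \cite{HKL}, the map $\Pi(x)=x^{-q}$ permutes the nonzero roots of $F_{c,a}$. Its fixed points are the roots in $U$.

\subsection{Permutation groups}

\begin{lemma}\label{lem:groups}
Let $G$ be a primitive permutation group of degree $n$.
\begin{enumerate}
\item \textup{(Jordan)} If $G$ contains a transposition, then $G=S_n$.
\item \textup{(Marggraf, \cite[Theorem 13.5]{Wie})} If a subgroup of $G$ is transitive on $j$ points and fixes the others, where $1<j<n/2$, then $G\supseteq A_n$.
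\item \textup{(Jones, \cite[Theorem 1.2]{Jones})} If $G$ contains a cycle with exactly two fixed points and $n-1$ is not a prime power, then $G\supseteq A_n$.
\end{enumerate}
\end{lemma}

Part (iii) depends on the classification of finite simple groups. We need it only for types with $j=1$ and $n$ odd.

\section{Galois groups of key polynomials}\label{sec:galois}

Let $\Omega=\overline{\F}_2$, and fix a type not of the form $(2^r,1)$. Let $G$ be the Galois group of
\[
f=x^n+ax^i+bx^j+1
\]
over the rational function field $\Omega(a,b)$. We first locate the multiple roots.

If $n$ is even, then $i$ and $j$ are odd and $f'=x^{j-1}(ax^{i-j}+b)$. Hence
\begin{equation}\label{eq:even}
\zeta\text{ is a multiple root of }f\iff a\zeta^{i-j}=b\text{ and }\zeta^n=1 .
\end{equation}
If $n$ is odd, then after renaming $a$ and $b$ if necessary,
\begin{equation}\label{eq:odd}
f=(x^e+b)(x^o+a)+1+ab,\qquad f'=x^{o-1}(x^e+b).
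\end{equation}
So in this case $f$ is separable exactly when $ab\ne1$.

\subsection{Determination of the group}

Kadets \cite{Kad} proved that the monodromy group of the plane sections of a nonstrange space curve contains the alternating group, apart from two exceptional cases. The next lemma is a statement of this kind for the curve $(1:x^j:x^i:x^n)$. We give a direct proof, which like his uses Newton polygons and the theorem of Jones.

\begin{lemma}\label{lem:An}
We have $G\supseteq A_n$. If $n$ is even, then $G=S_n$.
\end{lemma}
\begin{proof}
The polynomial $f$ is linear in $a$ with coprime coefficients, so it is irreducible. Let $y$ be a root. Then $\Omega(a,b,y)=\Omega(a,y)$, and
\[
y^jf(x)=a\,x^jy^j(x^{i-j}+y^{i-j})+\bigl(y^j(x^n+1)+x^j(y^n+1)\bigr).
\]
A common root of the two coefficients has the form $x=\zeta y$ with $\zeta^{i-j}=\zeta^j=1$, so it is $x=y$. Since $y$ is a simple root of $f$, the quotient $f/(x+y)$ is again linear in $a$ with coprime coefficients. Thus $G$ is $2$-transitive, hence primitive.

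We now specialize $(a,b)$ to elements of $\Omega((t))$. In each case $f$ stays separable by \eqref{eq:even} or \eqref{eq:odd}, so the new Galois group is a subgroup of $G$.

\emph{Case 1: $n$ is even.} At $a=b=1$ the only multiple root is $1$, because $\gcd(n,i-j)=2$. It is a double root, because exactly one of $n$ and $i-j$ is $2$ modulo $4$. Take $(a,b)=(1+t,1)$. By Hensel's lemma, $n-2$ roots lie in $\Omega((t))$. Since $f(1)=t$, the other two roots satisfy $v(x+1)=1/2$. So $G$ contains a transposition, and $G=S_n$.

\emph{Case 2: $n$ is odd and $j\ge2$.} If $i$ is odd, take $(a,b)=(0,t^{-i})$. The Newton polygon gives $j$ roots of valuation $i/j$ and $i$ roots of valuation $-1$. If $i$ is even, take $(a,b)=(t^{-2j},t^{-n})$. Then there are $j$ roots of valuation $n/j$, $i-j$ roots of valuation $-1$, and $j$ roots of valuation $-2$.

Each segment of integer slope has residual polynomial $X^l+1$ with $l$ odd, so its roots lie in $\Omega((t))$. The remaining $j$ roots have a valuation with exact denominator $j$, so they are conjugate. Lemma~\ref{lem:groups}(ii) applies.

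\emph{Case 3: $n$ is odd and $j=1$.} Now $i=n-1$ is even and not a power of $2$, so it is not a prime power. Take $(a,b)=(t^{-2},t^{-1})$. Two roots lie in $\Omega((t))$, and the other $i-1$ have valuation $1/(i-1)$. Since $i-1$ is odd, they generate a tame cyclic extension of degree $i-1$. So $G$ contains an $(i-1)$-cycle, and Lemma~\ref{lem:groups}(iii) applies.
\end{proof}

It remains to separate $A_n$ from $S_n$ when $n$ is odd.

\begin{proposition}\label{prop:G}
If $n$ is odd and $4\mid e$, then $G=A_n$. Otherwise $G=S_n$.
\end{proposition}
\begin{proof}
Let $n$ be odd, and use the notation of \eqref{eq:odd}.

\emph{Case 1: $e\equiv2\pmod4$.} Specialize $b=a$. The roots of $f$ are then $1$ and reciprocal pairs $x_l,x_l^{-1}$. Put $w_l=x_l+x_l^{-1}$ and $\theta=\sum_l1/(1+x_l)$. Replacing one $x_l$ by its inverse adds $1$ to $\theta$. So an element of the Galois group over $\Omega(a)$ is even exactly when it fixes $\theta$. Also $\theta^2+\theta=\sum_l1/w_l$.

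For odd $k$ we have $D_k(W)=W(1+c_kW^2+\cdots)$ with $c_k=(k^2-1)/8$ modulo $2$. Put $x=y^2$, $W=y+y^{-1}$ and $w=W^2=x+x^{-1}$. Then
\[
y^{-n}f=D_n(W)+aD_{i-j}(W)=W\bigl(1+a+(c_n+ac_{i-j})w+\cdots\bigr).
\]
Hence $\sum_l1/w_l=(c_n+ac_{i-j})/(1+a)$. Since $c_n+c_{i-j}\equiv eo/2\equiv1\pmod2$, this function has a simple pole at $a=1$. Therefore $\theta\notin\Omega(a)$, and $G$ contains an odd permutation.

\emph{Case 2: $4\mid e$.} Let $E$ be a finite field of characteristic $2$, and let $a,b\in E$ with $ab\ne1$. Lift $a,b$ to the ring $\mathcal O$ of integers of the unramified extension of $\mathbb Q_2$ with residue field $E$. Put $F=(x^e+b)(x^o+a)+1-ab$. By the Stickelberger--Swan theorem \cite{Swan}, Frobenius acts on the roots of $f$ as an even permutation exactly when $\operatorname{disc}F$ is a square in $\mathcal O$.

Write $F'=g_1+eg_2$ with $g_1=ox^{o-1}(x^e+b)$ and $g_2=x^{e-1}(x^o+a)$. At each root $z$ of $F$, the number $g_1(z)\equiv F'(z)\pmod4$ is a unit. Hence
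\[
\prod_zF'(z)\equiv\prod_zg_1(z)\cdot\Bigl(1+e\sum_z\frac{g_2(z)}{F'(z)}\Bigr)\pmod8 .
\]
The sum equals $1$ by Lagrange interpolation, since $g_2$ is monic of degree $n-1$. Moreover $\prod_zz^{o-1}=1$, and $\prod_z(z^e+b)=\prod_{y^e=-b}F(y)=(1-ab)^e$. Thus
\[
\operatorname{disc}F\equiv(-1)^{n(n-1)/2}o^n(1+e)\,(1-ab)^e\pmod 8 .
\]
The square class of a unit of $\mathcal O$ is determined modulo $8$, and $e$ is even. So the parity of Frobenius does not depend on $(a,b)\in E^2$. If $G$ were $S_n$, the Chebotarev density theorem would give both parities for large $E$. Hence $G=A_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Write $f_a=F_{1,a}$. By \eqref{eq:even} and \eqref{eq:odd}, only $O_n(q)$ of the $f_a$ are inseparable. We treat the separable ones first.

Let $X$ be the variety over $\F_2$ of tuples $(x_1,\dots,x_n)$ of distinct elements such that $\prod(x+x_l)=f$ for some $(a,b)$. It is an \'etale $S_n$-cover of an open subset of the $(a,b)$-plane. So it is a smooth surface with $[S_n:G]$ disjoint geometric components. Inverting all coordinates is an automorphism of $X$, which interchanges $a$ and $b$. For $\pi\in S_n$ define
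\[
\Phi_\pi(x_1,\dots,x_n)=\bigl(x_{\pi(1)}^{-q},\dots,x_{\pi(n)}^{-q}\bigr).
\]
This is the $q$-Frobenius followed by one of finitely many automorphisms of $X$. It is therefore the Frobenius of a twist of $X$ over $\F_q$. By the Lang--Weil estimate \cite{LW}, it has $c_\pi q^2+O_n(q^{3/2})$ fixed points, where $c_\pi$ is the number of components that it preserves.

A fixed point of $\Phi_\pi$ has $b=a^q$ and $a=b^q$. It is thus an ordering of the roots of a separable $f_a$, and $N(1,a)$ is the number of fixed points of $\pi$. Conversely, each of the $n!$ orderings of the roots of a separable $f_a$ is fixed by exactly one $\Phi_\pi$.

If $G=S_n$, then $c_\pi=1$. If $G=A_n$, then $\Phi_\pi$ preserves both components for $\pi$ in one coset of $A_n$. For $\pi$ in the other coset it interchanges them and has no fixed point. To identify the first coset, take $a=0$. There $\Pi$ acts on the $n$-th roots of unity as multiplication by $-q$ on $\mathbb Z/n\mathbb Z$. By the Zolotarev--Frobenius lemma its sign is $\left(\frac{-q}n\right)$. So in all cases
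\[
c_\pi=1+\eta\operatorname{sgn}\pi .
\]
The signs of the derangements of $r$ letters add up to $(-1)^{r-1}(r-1)$, which is the determinant of the all-one matrix minus the identity. Summing $c_\pi/n!$ over the $\pi$ with $k$ fixed points therefore gives $p_k$. This proves the asymptotic formula.

Derangements of $r\ge4$ letters occur with both signs. Hence $p_k=0$ exactly when $k=n-1$, or $\eta=1$ and $k=n-2$, or $\eta=-1$ and $k\in\{n,n-3\}$. For these $k$ no separable $f_a$ has $k$ roots in $U$, whatever $m$ is. All other $k$ occur for large $m$. It remains to see which of the listed $k$ come from an inseparable $f_a$.

\emph{Let $n$ be odd.} By \eqref{eq:odd}, the inseparable $f_a$ are the polynomials $(x^e+u^{-1})(x^o+u)$ with $u\in U$. If $e'$ is the odd part of $e$, such a polynomial has at most $n-(e-e')$ distinct roots. We have $e-e'=1$ for $e=2$, $e-e'=3$ for $e\in\{4,6\}$, and $e-e'>3$ otherwise. So the only new values that can arise are $k=n-1$ for $e=2$, and $k=n-3$ for $e=4$.

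In both cases $k=o+1$. All $o$ roots of $x^o+u$ must then lie in $U$, which forces $o\mid q+1$. Conversely, let $o\mid q+1$ and let $m$ be large. Choose an $o$-th power $u\in U$ with $u^n\ne1$. The two factors then have no common root, and there are exactly $o+1$ roots in $U$.

\emph{Let $8\mid n$.} Suppose that an inseparable $f_a$ has $n-1$ roots in $U$. Then its double root $\zeta$ lies in $U$, and $a\ne0$. By \eqref{eq:even}, replacing $x$ by $\zeta x$ reduces us to $a\in\F_q^*$. With $w=x+x^{-1}$,
\[
x^{-n/2}f_a=D_{n/8}(w)^4+aD_{(i-j)/2}(w)=wR(w).
\]
Since $(i-j)/2$ is odd, $R(w)\equiv a\pmod{w^2}$. So the reciprocals of the $n/2-1$ roots of $R$ add up to $0$. But all these roots lie in $H$, and an odd number of elements of trace $1$ cannot add up to $0$. This contradiction proves (iv).
\end{proof}

\subsection{Consequences}\label{sec:consequences}

\begin{corollary}\label{cor:integer}
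Let $s\ge3$ be an integer. If $s\in\{3,4\}$, assume that $m$ is even. Then the number of values of $W_d$ on $\F_{q^2}^*$ is at most
\[
2s-3\ \ \text{if }s\equiv0,\qquad 2s-2\ \ \text{if }s\equiv1,\qquad 2s-1\ \ \text{if }s\equiv2,3\pmod4 .
\]
Equality holds for all sufficiently large $m$.
\end{corollary}
\begin{proof}
The type is $(s,s-1)$ and every $m$ is admissible. If $s\equiv0\pmod4$, then $n\equiv7\pmod8$ and $\eta=-1$. If $s\equiv1\pmod 4$, then $n\equiv1\pmod8$ and $\eta=1$. Otherwise $\eta=0$. The exceptions in (i) and (iii) of Theorem~\ref{thm:general} arise only for $s\in\{3,4\}$ and $3\mid q+1$.
\end{proof}

\begin{corollary}\label{cor:5q3}
For all sufficiently large $m$, the decimation $d=5q-3$ has exactly the eight correlation values $(k-1)q-1$ with $k\in\{0,1,\dots,6,8\}$. Their frequencies are $r_kq^2/8!+O(q^{3/2})$, where
\[
(r_0,\dots,r_6,r_8)=(14833,\,14832,\,7420,\,2464,\,630,\,112,\,28,\,1).
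\]
\end{corollary}
\begin{proof}
Modulo $q^2-1$, the integer $5q-3$ is coprime to the modulus and is twice the exponent of type $(5,3)$. Every $m$ is admissible, and $n=8$.
\end{proof}

\begin{corollary}
If a type has at most five values of $W_d$ on $\F_{q^2}^*$ for infinitely many admissible $m$, then it is $(2^r,1)$, $(3,1)$, $(3,2)$ or $(4,3)$. These are the families of \cite{DFHR}, \cite{Hel}, \cite{Xia16} and \cite{HKL}.
\end{corollary}
\begin{proof}
Exclude the types $(2^r,1)$. For large $m$ there are at least $n$ values if $\eta=0$, and at least $n-2$ values otherwise. The types with $\eta=0$ and $n\le5$ are $(3,1)$ and $(3,2)$. The only type with $\eta\ne0$ and $n\le7$ is $(4,3)$.
\end{proof}

\section{Root counts for the exponent $5q-1$}\label{sec:reduce}

From now on the type is $(5,1)$, so that $4d\equiv5q-1\pmod{q^2-1}$, and $m\ge1$ is arbitrary. Counting four-subsets of $U$ through cubic resolvents is the method of \cite{XY}. The cubic surface used below comes from \cite{XLZH}. The argument in \cite{XLZH} normalizes the sextic to be monic and extracts sixth roots in $U$, which requires $m$ to be even. We work instead with the whole $\F_q$-space
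\[
\mathcal L=\{F_{c,a}=cx^6+ax^5+\bar ax+\bar c: c,a\in\F_{q^2}\}.
\]
The group $\F_q^*\times U$ acts on $\mathcal L$ by $F\mapsto yu^{-3}F(ux)$, that is, $(c,a)\mapsto(yu^3c,yu^2a)$. This action preserves $N(c,a)$ and is simply transitive on the coefficients $a\ne0$. By Lemma~\ref{lem:niho}, $N_k$ is the number of $c\neq0$ with $N(c,1)=k$. Put
\[
\rho=[m\text{ is odd}]=\frac{1-\nu}2,\qquad \eps=[5\mid q+1]=\frac{1+\nu-2\sigma}4 .
\]

\subsection{Expressing $N_0,\dots,N_3$ through $N_4,N_5,N_6$}

\begin{proposition}\label{prop:moments}
We have
\begin{align*}
N_0&=\tfrac13q(q-1)-2\eps q-\tfrac23\rho+N_4+4N_5+10N_6,\\
N_1&=\tfrac12q(q-1)+6\eps q-1+\rho-4N_4-15N_5-36N_6,\\
N_2&=(1-6\eps)q+6N_4+20N_5+45N_6,\\
N_3&=\tfrac16q(q-1)+2\eps q-\tfrac13\rho-4N_4-10N_5-20N_6 .
\end{align*}
\end{proposition}
\begin{proof}
Vanishing at a point $u\in U$ is one $\F_q$-linear condition on $\mathcal L$. The rank of several such conditions is the rank of the vectors $(1,u,u^5,u^6)=(1,u)\otimes(1,u^5)$. These are distinct points of a smooth quadric, and three of them are collinear exactly when $u^5$ is the same for all three. There are $2\eps(q+1)$ such triples. So for $0\le l\le3$,
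\[
\sum_{(c,a)\ne(0,0)}\binom{N(c,a)}l=\binom{q+1}l(q^{4-l}-1)+2\eps(q+1)(q^2-q)[l=3].
\]
For $a\ne0$ we have $N(0,a)=1$. For $c\ne0$, the number $N(c,0)$ equals $g=\gcd(3,q+1)$ for a proportion $1/g$ of all $c$, and is $0$ for the others. Remove these terms and divide by $q^2-1$. We find that $\sum_k\binom klN_k$ equals
\[
q^2-1,\qquad q^2+q-1,\qquad\tfrac12q(q+1)-\rho,\qquad\tfrac16q(q-1)+2\eps q-\tfrac13\rho
\]
for $l=0,1,2,3$. Solving this triangular system gives the result.
\end{proof}

\subsection{Polynomials with at least four roots in $U$}

\begin{lemma}\label{lem:N5}
Let $c\ne0$. If $c\notin\F_q$, then $F_{c,1}$ is separable and $N(c,1)\ne5$. If $c\in\F_q$, then $N(c,1)$ is odd. Moreover $8N_5=q+\kappa-1+2\nu$.
\end{lemma}
\begin{proof}
We have $F_{c,1}'=(x+1)^4$ and $F_{c,1}(1)=c+\bar c$. So $F_{c,1}$ is separable for $c\notin\F_q$. In that case $\Pi$ cannot fix exactly five of the six roots.

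For $c=1/\alpha\in\F_q^*$ and $w=x+x^{-1}$,
\begin{equation}\label{eq:real}
\alpha F_{c,1}=(x+1)^2(x^4+\alpha x^3+x^2+\alpha x+1)=(x+1)^2x^2(w^2+\alpha w+1).
\end{equation}
Thus $N(c,1)=1+2\,|\{w\in H:w+w^{-1}=\alpha\}|$. It follows that
\[
2N_5=\frac14\sum_{w\ne0,1}(1-\chi(w))(1-\chi(w^{-1}))=\frac{q+1+\kappa}4-\rho.\qedhere
\]
\end{proof}

Let $T=\{t_1,t_2,t_3,t_4\}$ be a four-subset of $U$ with product $1$. Then
\[
Q_T=\prod_{t\in T}(x+t)=x^4+\alpha x^3+\beta x^2+\bar\alpha x+1,\qquad\beta\in\F_q.
\]
Put $w_1=t_1t_2+t_3t_4$, $w_2=t_1t_3+t_2t_4$ and $w_3=t_1t_4+t_2t_3$.

\begin{lemma}[\cite{XY}; see also \cite{XLZH}]\label{lem:res}
The $w_l$ are distinct elements of $H\cup\{0\}$. They are the roots of $y^3+\beta y^2+\alpha\bar\alpha y+(\alpha+\bar\alpha)^2$. Every three-subset of $H$ arises in this way from exactly two sets $T$.
\end{lemma}
\begin{proof}
The first two claims follow by expansion; for instance $w_1+w_2=(t_1+t_4)(t_2+t_3)$. Given distinct $w_l=u_l+u_l^{-1}\in H$, put $z=\sqrt{u_1u_2u_3}$ and $T=\{z,u_1/z,u_2/z,u_3/z\}$. Both $T$ and $T^{-1}$ give the $w_l$, and they differ because $\alpha\ne\bar\alpha$. There is no third set, since the $w_l$ determine $\beta$ and $\{\alpha,\bar\alpha\}$.
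\end{proof}

Let $\mathcal D$ be the set of ordered triples $(v_1,v_2,v_3)$ of distinct elements of $\F_q^*$ with $v_1+v_2+v_3=v_1v_2v_3$. For such a triple put
\[
r=v_1v_2v_3,\quad b=v_1v_2+v_1v_3+v_2v_3,\quad \phi_l=\frac{1+r}{v_l}\ \ (l=1,2,3),\quad\phi_4=b+r^2 .
\]
For $t\in\{0,1\}$, let $V_t$ be the number of triples in $\mathcal D$ with $\Tr_m\phi_l=1$ for $l=1,2,3$ and $\Tr_m\phi_4=t$.

\begin{proposition}\label{prop:four}
We have $N_4=V_0/3$ and $15N_6=V_1/3-4N_5+\eps q$.
\end{proposition}
\begin{proof}
Consider the pairs $(T,F)$, where $T$ is a four-subset of $U$ and $F\in\mathcal L$ is a nonzero polynomial vanishing on $T$, taken up to $\F_q^*$. Both coefficients $c$ and $a$ of $F$ are nonzero, since otherwise $F$ has at most three roots in $U$. The group $U$ acts on these pairs. Each orbit contains exactly one pair with $a=1$. So there are $N_4+5N_5+15N_6$ orbits, and in $N_4$ of them $F$ has exactly four roots in $U$.

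Each orbit also contains exactly one pair in which $T$ has product $1$. For that pair, $F=Q_T\cdot(\gamma x^2+\delta x+\bar\gamma)$ with $\delta\in\F_q$. Such a product lies in $\mathcal L$ exactly when
\[
\beta\gamma+\alpha\delta+\bar\gamma=0,\qquad \bar\alpha\gamma+\beta\delta+\alpha\bar\gamma=0,\qquad\gamma+\bar\alpha\delta+\beta\bar\gamma=0 .
\]
The determinant of this system must vanish, which means
\begin{equation}\label{eq:det}
(\alpha+\bar\alpha)^2=\beta(\beta+1)^2 .
\end{equation}

\emph{Case 1: $\beta=0$.} Then $\alpha\in\F_q$ and $(x+1)^2$ divides $Q_T$, which is impossible.

\emph{Case 2: $\beta=1$.} Then $\alpha\in\F_q^*$, and $Q_T$ is the quartic in \eqref{eq:real}. By Lemma~\ref{lem:N5}, exactly $N_5$ values of $\alpha$ occur. For $\alpha\ne1$ the system gives $\delta=0$ and $\gamma\in\F_q$, so there is one $F$. The value $\alpha=1$ gives $Q_T=(x^5+1)/(x+1)$ and occurs exactly when $\eps=1$. The system then reads $\delta=\gamma+\bar\gamma$, and there are $q+1$ choices of $F$. So this case gives $N_5+\eps q$ pairs. In each of them $F$ has the fifth root $1$.

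\emph{Case 3: $\beta\ne0,1$.} The first and third equations determine $\gamma$ from $\delta$. Under \eqref{eq:det}, the choice $\gamma=\alpha+\sqrt\beta\neq0$, $\delta=\beta+1$ solves the system. So there is exactly one $F$. The quadratic factor has two roots in $U$ if $\Tr_m(\gamma\bar\gamma/\delta^2)=1$, and none otherwise. By Lemma~\ref{lem:N5}, a polynomial $F$ with exactly four roots in $U$ is separable. Hence $F$ has exactly four roots in $U$ if and only if this trace is $0$.

By Lemma~\ref{lem:res}, the sets $T$ in Case 3 correspond two-to-one to the three-subsets $\{w_1,w_2,w_3\}$ of $H$ with $w_1w_2w_3=\beta(\beta+1)^2$, where $\beta=\sum w_l$. Put $v_l=\sqrt{w_l/(\beta+1)}$. The relation becomes $\sum v_l=\prod v_l=r$ with $r\neq1$, and the inverse substitution is $w_l=v_l^2/(1+r)^2$. So $w_l\in H$ means $\Tr_m\phi_l=1$, a condition that itself forces $r\neq1$. Finally
\[
\sqrt\beta=\frac r{1+r},\qquad\alpha+\bar\alpha=\frac r{(1+r)^3},\qquad\alpha\bar\alpha=\frac{b^2}{(1+r)^4},
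\]
which gives $\gamma\bar\gamma/\delta^2=\phi_4^2$. Thus Case 3 contains $2V_t/6$ pairs with trace $t$.

We conclude that $N_4=V_0/3$ and $N_4+5N_5+15N_6=N_5+\eps q+(V_0+V_1)/3$.
\end{proof}

\section{Determination of the distribution}\label{sec:sums}

For $0\le l\le3$ and $t\in\{0,1\}$, let $M_{l,t}=\sum_{\mathcal D}\chi(\psi_l+t\phi_4)$, where $\psi_l$ is a sum of $l$ of the functions $\phi_1,\phi_2,\phi_3$. By symmetry the choice does not matter. Expanding the trace conditions gives
\begin{equation}\label{eq:expand}
16V_t=\sum_{l=0}^3(-1)^l\binom3l\bigl(M_{l,0}+(-1)^tM_{l,1}\bigr).
\end{equation}

\subsection{The eight character sums}

The sum-product substitution and the root count for cubics in the next proof are adapted from the case of even $m$ in \cite{XLZH}.

\begin{proposition}\label{prop:M}
For every $m\ge1$, with $J=\kappa^2+2\sigma q$,
\begin{alignat*}{2}
M_{0,0}&=(q-2)(q-4),&M_{0,1}&=\nu J+2\sigma q+4+3\nu,\\
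M_{1,0}&=2\sigma q+4+4\nu,&M_{1,1}&=\nu q+4-3\kappa+\lambda,\\
M_{2,0}&=\nu q+4-3\kappa+\lambda,&M_{2,1}&=(1+\nu)(J-q+3),\\
M_{3,0}&=(2+\nu)J-(1+\nu)q+2+3\nu,\qquad&M_{3,1}&=\nu q+2-3\kappa+3\lambda .
\end{alignat*}
\end{proposition}
\begin{proof}
The triples in $\mathcal D$ are the orderings of the roots of the split separable cubics
\[
X^3+rX^2+bX+r=Z^3+(b+r^2)Z+r(b+1),\qquad Z=X+r,\quad r\ne0 .
\]
Such a cubic is separable exactly when $b\ne1$. Suppose that it has a root $z\in\F_q$, and write $r=v^2z$. Then $b+1=(1+v^2)(1+z^2)$. So the separable cubics with a marked root correspond bijectively to the pairs $(v,z)\in(\F_q\setminus\{0,1\})^2$. The remaining factor is $X^2+z(1+v^2)X+v^2$. It has $1+\chi(\theta/z)$ roots in $\F_q$, where
\[
\theta=\frac v{(1+v)^2},\qquad h=v^2+v+1,\qquad 1+\theta=\frac h{(1+v)^2}.
\]
Taking $v_3=z$, we have
\[
\chi(\phi_3)=\chi(z^{-1}+v),\qquad\chi(\phi_4)=\chi(hz+v),\qquad\chi(\phi_1+\phi_2)=\chi\bigl((1+v)hz/v^2\bigr).
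\]
Choose $\psi_1=\phi_3$ and $\psi_2=\phi_1+\phi_2$. Each summand of $M_{l,t}$ is then $\chi(Az+B/z+C)$, with $A,B,C$ depending only on $v$. Write $\sum'$ for a sum over $v\ne0,1$. Since $\chi(\theta)=1$, summing over $z\ne0,1$ gives
\begin{equation}\label{eq:master}
M_{l,t}=\sideset{}{'}\sum\chi(C)\bigl(K(A,B)+K(A,B+\theta)-2\chi(A+B)\bigr).
\end{equation}
We shall use $\chi(h)=\nu$ together with
\[
\sideset{}{'}\sum\chi(v^{\pm1})=-1-\nu,\quad\sideset{}{'}\sum\chi(v+v^{-1})=\kappa-1,\quad\sideset{}{'}\sum[h=0]=1+\nu,\quad\sideset{}{'}\sum\chi(v)[h=0]=2\sigma .
\]
The substitutions $x=v^2+v$ and $v\mapsto v+1$, with Lemma~\ref{lem:kl}, give
\begin{gather*}
\sideset{}{'}\sum K(h)=q-2\kappa,\qquad
\sideset{}{'}\sum K\Bigl(\frac hv\Bigr)=\sideset{}{'}\sum K\Bigl(\frac h{1+v}\Bigr)=\sideset{}{'}\sum K\Bigl(\frac h{v^2+v}\Bigr)=\lambda-\kappa,\\
\sideset{}{'}\sum K\Bigl(\frac{h^3}{(v^2+v)^2}\Bigr)=2\lambda-q,\qquad
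\sideset{}{'}\sum\chi(v)K(h\theta)=\nu\sideset{}{'}\sum\chi(v)K(v+v^{-2})=\nu(J+\nu).
\end{gather*}
Put $Y=\sum'\chi(v)K\bigl(h^2/(v(1+v)^2)\bigr)$. The table lists the three terms of \eqref{eq:master}, each summed over $v$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
(l,t)&(A,B,C)&\text{first term}&\text{second term}&\text{third term}\\\hline
(0,0)&(0,0,0)&(q-1)(q-2)&2-q&4-2q\\
(1,0)&(0,1,v)&1+\nu&1+\nu+2\sigma q&2+2\nu\\
(2,0)&((1+v)h/v^2,0,0)&\nu q+2&\lambda-\kappa&2-2\kappa\\
(0,1)&(h,0,v)&1+\nu+2\sigma q&\nu J+1&2+2\nu\\
(1,1)&(h,1,0)&q-2\kappa&\lambda-\kappa+(1+\nu)q&4-2q\\
(2,1)&(h^2/v^2,0,v)&1+\nu+2\sigma q&Y&2+2\nu\\
(3,1)&(h^2/v^2,1,0)&\lambda-\kappa&2\lambda+\nu q&2-2\kappa
\end{array}
\]
This proves all the formulas except those for $M_{2,1}$ and $M_{3,0}$.

For $M_{3,0}$ we have $(A,B,C)=((1+v)h/v^2,1,v)$. The summand is $E=\chi(b(1+r)/r)$, which depends only on the cubic. Write $M_{3,0}=I_1+I_2$, where $I_1=\sum_{v,z}E$ and $I_2=\sum_{v,z}E\chi(\theta/z)$. Summing over $z$ as before, and replacing $v$ by $v+1$ in $I_2$, we get
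\begin{equation}\label{eq:I}
I_1=J+1+2\nu,\qquad I_2=\nu Y+2\sigma q+1+\nu .
\end{equation}

We now compute $I_2-I_1$ in another way. For a fixed separable cubic, the sum of $\chi(\theta/z)-1$ over its roots $z\in\F_q$ is $-2$ if there is exactly one root, and $0$ otherwise. By Berlekamp's criterion \cite{Ber}, this sum equals $\Delta-1$, where
\[
\Delta=\chi\Bigl(1+\frac{(b+r^2)^3}{r^2(b+1)^2}\Bigr).
\]
Thus $I_2-I_1=\sum_{r\ne0,\,b\ne1}(E\Delta-E)$. Orthogonality in $b$ gives $\sum E=q+\nu$. With $y=b+1$, expanding the cube gives
\[
E\Delta=\nu\,\chi\Bigl(\frac{r^2+r+1}{r^2}\,y+\frac{(1+r)^3}{r^2y}\Bigr).
\]
The two coefficients never vanish together. Their product is $(1+x)^2(x^2+x^{-1})$ with $x=1/r$. By Lemma~\ref{lem:kl}(iii), $\sum E\Delta=\nu(J-q)$. Therefore
\[
I_2=I_1+\nu(J-q)-q-\nu=(1+\nu)(J-q+1).
\]
This gives $M_{3,0}$. Comparing with \eqref{eq:I} and using $\nu\sigma=\sigma$, we obtain $Y+2\sigma q=(1+\nu)(J-q)$. The table then gives $M_{2,1}$.
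\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
Substituting Proposition~\ref{prop:M} into \eqref{eq:expand} gives
\begin{align*}
16V_0&=q^2+(4\sigma-8-3\nu)q+(1+3\nu)\kappa^2+3\kappa-3\lambda+5-3\nu,\\
16V_1&=q^2+(11\nu-2-28\sigma)q-5(1+\nu)\kappa^2-21\kappa+9\lambda+7-27\nu .
\end{align*}
Lemma~\ref{lem:N5} gives $N_5$. By Proposition~\ref{prop:four}, $48N_4=16V_0$ and $720N_6=16V_1-192N_5+48\eps q$. Proposition~\ref{prop:moments} then gives $N_0,\dots,N_3$.
\end{proof}

\begin{corollary}
Let $m\ge3$ be odd. The cyclic code with words $\bigl(\Tr_{2m}(c\xi^{dt}+a\xi^t)\bigr)_{0\le t<q^2-1}$ has dimension $4m$. For $0\le k\le6$ it has
\[
(q^2-1)\Bigl(N_k+\tfrac23[k=0]+[k=1]+\tfrac13[k=3]\Bigr)
\]
words of weight $q(q+1-k)/2$, and it has no other nonzero words. All seven $N_k$ are positive for odd $m\ge7$.
\end{corollary}
\begin{proof}
The word of $(c,a)$ has weight $(q^2-S(c,a))/2$. This is positive for $(c,a)\ne(0,0)$, since $6<q+1$. The pairs with $ca=0$ were counted in the proof of Proposition~\ref{prop:moments}. The bounds $|\kappa|\le2\sqrt q$ and $|\lambda|\le2q$ make every formula in Theorem~\ref{thm:exact} positive for $q\ge128$. For example, $720N_6>q^2-55q-90\sqrt q$.
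\end{proof}

\begin{example}
Theorem~\ref{thm:exact} gives the following values.
\[
\begin{array}{r|rr|rrrrrrr}
m&\kappa&\lambda&N_0&N_1&N_2&N_3&N_4&N_5&N_6\\\hline
3&-5&-11&18&28&8&9&0&0&0\\
5&11&61&360&381&192&75&10&5&0\\
7&-13&-251&5950&6070&3054&945&336&14&14\\
9&-5&781&96300&95911&49580&14583&5358&63&348
\end{array}
\]
For $m=3$ we have $s\equiv-1\pmod9$, which is equivalent to $s=2$. This explains why $N_4=N_5=N_6=0$ in the first row.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We determined the correlation distribution for $4s\equiv5\pmod{q+1}$ for every $m$. For every type other than $(2^r,1)$, we showed that the Galois group of the key polynomial is $S_n$ or $A_n$ and decided which. This gives the limiting frequencies of all these types. It also gives their exact value sets for large $m$ whenever $n$ is odd or divisible by $8$.

Three questions are not answered here. For odd $m$, Theorem~\ref{thm:exact} counts the three decimated sequences together, and we have no closed formula for each one separately. For $d=5q-3$, Corollary~\ref{cor:5q3} gives the values and the main terms, but not the exact frequencies. For even $n$ with $8\nmid n$, we have not decided in general whether $k=n-1$ occurs; its frequency is at most $O_n(q)$.

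\section*{Appendix. Proof of Lemma~\ref{lem:kl}}

All summation variables run over $\F_q^*$ unless stated otherwise. For any function $\varphi$ on $\F_q$ and any $a,b\in\F_q$,
\begin{align}
\sum_x\varphi(x+x^{-1})&=\varphi(0)+\sum_x(1+\chi(x^{-1}))\varphi(x),\tag{A.1}\\
K(a)K(b)&=\sum_xK(1+x,\ a/x+b).\tag{A.2}
\end{align}
The first identity counts the roots of a quadratic. The second follows by taking the ratio of the two summation variables as a new variable.

\smallskip\noindent(i) The first two sums are equal by (A.1). Expanding $K(x)$ in the third sum and summing over $x$ gives $\sum_y\chi(y)K(1+y^{-1})$, which is the first sum. Call the common value $L$.

For even $m$, (A.2) gives $K(\omega)^2=K(\omega)K(\omega^2)=\sum_xK(1+\omega/x+\omega^2x)=L$.

For odd $m$ we have $\omega\in U$. The decomposition $\F_{q^2}^*=\F_q^*\times U$ gives
\[
K_{2m}(\omega)=\sum_{u\in U}K(u+\bar u,\ \omega\bar u+\bar\omega u)=\sum_{u\in U}K(1+\bar\omega u^2+\omega\bar u^2).
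\]
As $\bar\omega u^2$ runs through $U$, this equals $K(1)+\sum_x(1-\chi(x^{-1}))K(1+x)=-L$.

\smallskip\noindent(ii) Using $y^2$ as the summation variable, we have
\[
K\Bigl(\frac{(1+x)^3}{x^2}\Bigr)+q[x=1]=K\Bigl(\frac{(1+x)^2}{x^2},1+x\Bigr)=\sum_y\chi(y+y^{-1})\,\chi\Bigl(\frac yx+\frac x{y^2}\Bigr).
\]
Multiply by $1+\chi(x)$ and sum over $x$. The right side becomes
\[
\sum_y\chi(y+y^{-1})\bigl(K(y^{-1})+K(y+y^{-1})\bigr)=\lambda+(\nu q+\lambda),
\]
by (i) and (A.1). Subtracting $(1+\nu)q$ gives the claim.

\smallskip\noindent(iii) In the same way,
\begin{align*}
\chi(x)K(x+x^{-2})&=\sum_y\chi\Bigl(y+(1+y^{-2})x+\frac1{xy}\Bigr),\\
K\bigl((1+x)^2(x^2+x^{-1})\bigr)+q[x=1]&=\sum_y\chi\Bigl(y+(y+y^{-1})x+\frac1{xy^2}\Bigr).
\end{align*}
Summed over $x$, both right sides give $J'=\sum_t\chi(t^{-1})K(t^3+t)$, where $t=y^{-1}$. It remains to show that $J'=J$.

First, (A.2) with $a=b=1$ and (A.1) give $\sum_t\chi(t^{-1})K(t)=\kappa^2-q$. Next,
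\[
\sum_tK(t^3+t)=\sum_y\chi(y^{-1})\sum_t\chi\bigl(t^2(y^2+y^{-1})\bigr)=q\sum_{y^3=1}\chi(y^{-1})+1=(\nu+2\sigma)q+1 .
\]
Let $\Gamma=U$ for even $m$ and $\Gamma=\F_q^*$ for odd $m$. Then
\[
\{t\ne0:\chi(t^{-1})=-\nu\}=\{y+y^{-1}:y\in\Gamma\setminus\{1\}\}.
\]
Since $3\nmid|\Gamma|$, the map $D_3(t)=t^3+t$ permutes this set. Hence
\[
\sum_t(1-\nu\chi(t^{-1}))K(t^3+t)=\sum_t(1-\nu\chi(t^{-1}))K(t).
\]
This reads $(\nu+2\sigma)q+1-\nu J'=1-\nu(\kappa^2-q)$, so $J'=\kappa^2+2\sigma q=J$.\hfill$\square$

\end{document}
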